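# Sections, period and index of p-adic curves without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stix proved that if the fundamental group sequence of a curve of positive genus over a $p$-adic field splits, then its period and index are powers of $p$. They are moreover equal if $p$ is odd, or if the curve is an étale cover of even degree. We give a short proof of the whole theorem that uses no arithmetic duality, no étale cohomology of the curve, and none of the theorems of Roquette and Lichtenbaum.

## 1. Introduction

Let $K$ be a finite extension of $\mathbb Q_p$ and let $G=\operatorname{Gal}(\bar K/K)$. Curves are smooth, projective and geometrically connected.

Let $X/K$ be a curve of genus $g$, and write $\bar X=X_{\bar K}$. The *index* $I=I(X)$ is the least positive degree of a divisor on $X$. The *period* $P=P(X)$ is the least positive degree of a $G$-invariant divisor class on $\bar X$. Thus
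$$P\mid I\mid 2g-2 .$$
We say that $X$ *has a section* if $\pi_1(X)\to G$ has a continuous homomorphic section.

**Theorem 1** (Stix [St, Theorem 2]). *Let $X/K$ be a curve of genus $g\ge1$ that has a section.*

* **(a)** *$P$ and $I$ are powers of $p$.*
* **(b)** *If $p$ is odd, then $P=I$.*
* **(c)** *If there is a finite étale $K$-morphism of curves $X\to X_0$ of even degree, then $P=I$.*

### Previous proofs

Stix starts from the Roquette–Lichtenbaum computation of $\ker(\operatorname{Br}K\to\operatorname{Br}X)$ and from Lichtenbaum's relations between $P$, $I$ and $g$. Both are derived in [Lic] from Tate duality for abelian varieties. He adds an argument in étale cohomology and, for (c), a four-step analysis of an obstruction to square roots of line bundles.

Esnault and Wittenberg [EW] gave a second proof of (a). They construct the $\ell$-adic cycle class of a section and prove that it is algebraic, using either weights or Tate duality along the way.

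Harari and Szamuely [HS, §§2–3] gave a more direct proof for the period alone. A section makes the class of $\operatorname{Pic}^1_X$ divisible in $H^1(K,J)$, where $J$ is the Jacobian, and Tate duality shows that the prime-to-$p$ part of this group is finite. To reach the index they quote Lichtenbaum.

A recent preprint [OAI] announces the much deeper $p$-adic section conjecture, which gives $I=1$ when $g\ge2$. We do not use it. It does not cover genus one, where a curve with a section can have $P>1$ [HS, §3].

### What is new

The contribution of this note is the proof. It simplifies three steps.

1. **From the section to the period (§2).** We follow the plan of [HS], but read off the divisibility from a $\mathbb Q$-vector space attached to the generic point. A standard count with tame inertia replaces Tate duality.
2. **From the period to the index (§3).** For each prime $\ell\ne p$ we write down a divisor of degree prime to $\ell$, namely a Weierstrass divisor on a cover. This replaces both the Roquette–Lichtenbaum theory and the cycle classes.
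3. **Equality of period and index (§4).** Parts (b) and (c) both follow from one congruence, obtained by squaring an equation between vertical divisors. Bosch and Liu proved a form of this congruence by a longer explicit summation, in their study of component groups [BL, §1]. Its application to étale covers replaces Stix's obstruction theory and proves (c) without using a section.

Part (a) needs only basic Galois cohomology, Riemann–Roch, and the Jacobian with its Weil pairing. Parts (b) and (c) also use the textbook facts listed in §4.1, the deepest of which is the existence of regular models. No result from the papers just discussed is assumed.

## 2. The period is a power of $p$

Let $X/K$ be a curve with Jacobian $J$. Let $c\in H^1(K,J)$ be the image of $1$ under the connecting map of
$$0\to J(\bar K)\to\operatorname{Pic}(\bar X)\xrightarrow{\ \deg\ }\mathbb Z\to0 .$$
The order of $c$ is $P$. For any $x_0\in X(\bar K)$, the class $c$ is represented by the cocycle $\sigma\mapsto[\sigma x_0-x_0]$.

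**Lemma 2.** *If $X$ has a section, then $c$ is divisible in $H^1(K,J)$ by every positive integer.*

*Proof.* Let $\Omega$ be the maximal everywhere unramified extension of $\bar K(X)$, so that $\pi_1(X)=\operatorname{Gal}(\Omega/K(X))$. Through the section, $G$ acts continuously on $\Omega$. This action fixes $K(X)$ and extends the action on $\bar K$.

The group $J(\Omega)$ is divisible. Indeed, each of its elements is a morphism $Y\to J_{\bar K}$ from a connected finite étale cover $Y$ of $\bar X$. It becomes divisible by $n$ on a component of the pullback of the étale isogeny $[n]$, and this component is again such a cover. The subgroup $J(\bar K)$ is divisible and contains all the torsion of $J(\Omega)$. Hence $V=J(\Omega)/J(\bar K)$ is a $\mathbb Q$-vector space, and so is $V^G$.

The generic point $\eta\in X(K(X))$ is fixed by $G$. So $\alpha=[x_0-\eta]\in J(\Omega)$ satisfies $\sigma\alpha-\alpha=[\sigma x_0-x_0]$. Thus $c$ lies in the image of the connecting homomorphism $V^G\to H^1(K,J)$, and this image is divisible. ∎

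**Lemma 3.** *The prime-to-$p$ part of the torsion group $H^1(K,J)$ is finite.*

*Proof.* Let $n$ be prime to $p$ and put $M=J(\bar K)[n]$. Let $T\subset G$ be the inertia group and $F\in G/T$ the Frobenius. Inflation and restriction give an exact sequence
$$0\to M^T/(F-1)M^T\to H^1(G,M)\to H^1(T,M)^{F}.$$
The left term has order $\#M^G$, because the kernel and cokernel of $F-1$ on the finite group $M^T$ have the same order.

The group $T$ is an extension of the procyclic group $\varprojlim_{p\nmid j}\mu_j$ by a pro-$p$ group. This gives the first of the $F$-equivariant isomorphisms
$$H^1(T,M)\cong\operatorname{Hom}(\mu_n,M_T)\cong\operatorname{Hom}(M^T,\mathbb Z/n),$$
where $M_T$ denotes the coinvariants. The second comes from the Weil pairing, which identifies $M_T$ with $\operatorname{Hom}(M^T,\mu_n)$. So the right term of the sequence is dual to the left term.

By the Kummer sequence, $H^1(G,M)$ surjects onto $H^1(K,J)[n]$. Therefore
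$$\#H^1(K,J)[n]\le\big(\#J(K)[n]\big)^2 .$$
This is bounded independently of $n$, since the compact $p$-adic Lie group $J(K)$ has a pro-$p$ subgroup of finite index. ∎

If $X$ has a section, the two lemmas show that the prime-to-$p$ component of $c$ is zero. Hence **a curve with a section has period a power of $p$.**

## 3. The index is a power of $p$

We use the classical count of Weierstrass points.

**Lemma 4.** *Let $Y/K$ be a curve of genus $h\ge1$ with a $G$-invariant divisor class of degree $d>2h-2$. Then $Y$ has a divisor of degree $h(d+1-h)^2$.*

*Proof.* Let $\mathcal L$ be the corresponding line bundle on $\bar Y$. By Riemann–Roch, $H^0(\bar Y,\mathcal L)$ has dimension $r=d+1-h\ge1$. The Wronskian of a basis is a section of
$$\mathcal L^{\otimes r}\otimes\omega_{\bar Y}^{\otimes r(r-1)/2},$$
and it is nonzero because the characteristic is zero. A change of basis multiplies it by a nonzero constant. Its divisor therefore depends only on the isomorphism class of $\mathcal L$. So this divisor is $G$-invariant and descends to $Y$. Its degree is $rd+r(r-1)(h-1)=hr^2$. ∎

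*Proof of Theorem 1(a).* Let $s$ be a section and $\ell\neq p$ a prime. The kernel $N$ of
$$\pi_1(\bar X)\to\pi_1(\bar X)^{\rm ab}/\ell\cong(\mathbb Z/\ell)^{2g}$$
is normal in $\pi_1(X)$. The open subgroup $N\cdot s(G)$ surjects onto $G$. It therefore defines a geometrically connected étale cover $Y\to X$ of degree $\ell^{2g}$, and $s$ is a section for $Y$. The genus of $Y$ is
$$h=1+\ell^{2g}(g-1)\equiv1\pmod\ell .$$

By §2, $Y$ has an invariant divisor class whose degree $d>2h-2$ is a power of $p$. Lemma 4 gives a divisor on $Y$ of degree
$$h(d+1-h)^2\equiv d^2\not\equiv0\pmod \ell .$$
Its pushforward to $X$ has the same degree, so $\ell\nmid I$. Thus $I$ is a power of $p$, and so is $P$. ∎

## 4. Equality of period and index

The rest of the argument does not involve sections.

**Proposition 5.** *Let $X/K$ be any curve.*

* **(i)** *If $I\mid g-1$, then $P=I$.*
* **(ii)** *If there is a finite étale $K$-morphism of curves $X\to X_0$ of even degree, then $I\mid g-1$.*

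This completes the proof of Theorem 1. If $p$ is odd, then by (a) $I$ is an odd divisor of $2g-2$, so (i) gives (b). Statements (ii) and (i) together give (c).

### 4.1. Standard facts

Let $k$ be the residue field of $K$. Let $L$ be the maximal unramified extension of $K$, with Frobenius $F$. Choose a regular projective model $\mathcal X$ of $X$ over $\mathcal O_K$. Its base change $\mathcal X_{\mathcal O_L}$ is again regular.

Let $\Lambda$ be the group of vertical divisors on $\mathcal X_{\mathcal O_L}$. It is free on the components of the special fibre, which $F$ permutes. Let $m\in\Lambda$ be the special fibre, with its multiplicities.

For the existence of $\mathcal X$ and for (F1)–(F3), see [Liu, §§8.3, 9.1, 9.2].

**(F1)** There is an integer intersection number $E\cdot x$ for any divisor $E$ on $\mathcal X_{\mathcal O_L}$ and any $x\in\Lambda$. It is bilinear, $F$-invariant, symmetric on $\Lambda$, and zero if $E$ is principal. The number $E\cdot m$ is the degree of $E$ on the generic fibre. In particular $x\cdot m=0$ for $x\in\Lambda$.

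**(F2)** Let $\omega$ be the pullback of a relative canonical divisor of $\mathcal X$. Then $F\omega=\omega$, $\ \omega\cdot m=2g-2$, and $x^2\equiv\omega\cdot x\pmod 2$ for all $x\in\Lambda$. The last assertion follows from the adjunction formula for components, since both sides are additive modulo $2$.

**(F3)** Let $f:X\to X_0$ be a finite morphism of curves of degree $d$, and fix a regular projective model of $X_0$. One can choose $\mathcal X$ so that $f$ extends to the models. Then $f^*:\Lambda_0\to\Lambda$ and $f_*:\Lambda\to\Lambda_0$ commute with $F$, and
$$f^*m_0=m,\qquad f_*m=d\,m_0,\qquad f^*x_0\cdot x=x_0\cdot f_*x .$$

**(F4)** We have $\operatorname{Br}L=0$ [Se, Chapter XII, §1]. Hence $\operatorname{Pic}(X_L)=\operatorname{Pic}(\bar X)^{\operatorname{Gal}(\bar K/L)}$.

**(F5)** By Weil's bound, a geometrically integral variety of dimension one over a finite field has points over every extension of sufficiently large degree.

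### 4.2. One congruence

The quotient $\Lambda/(F-1)\Lambda$ is free on the $F$-orbits of components. Write $[x]$ for the class of $x$ in it. The next lemma is the well-known formula for the index in terms of a model (compare [St, §4] and [BL, §1]). We include its proof.

**Lemma 6.** *There are $u,w\in\Lambda$, with $[u]$ a primitive vector, such that*
$$m=Iu+(F-1)w. \tag{1}$$

*Proof.* Let $\delta$ be the gcd of the coordinates of $[m]$, and write $m=\delta u+(F-1)w$. We must show that $\delta=I$. Every $F$-invariant divisor $E$ satisfies $E\cdot(F-1)w=0$, and so
$$E\cdot m=\delta\,(E\cdot u). \tag{2}$$
Applying this to the closure of a divisor defined over $K$ gives $\delta\mid I$.

Conversely, an orbit of length $r$ corresponds to a component $C$ of $\mathcal X_k$. If $C$ has multiplicity $e$, the corresponding coordinate of $[m]$ is $er$. Each geometric component of $C$ is defined over the extension of $k$ of degree $r$. By (F5), for every large $n$ there is a regular closed point $\xi$ of $C$, lying on no other component, such that $[k(\xi):k]$ divides $rn$.

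Lift a uniformizer of $C$ at $\xi$ to $t\in\mathcal O_{\mathcal X,\xi}$. Then $\mathcal O_{\mathcal X,\xi}/(t)$ is a discrete valuation ring with residue field $k(\xi)$, in which a uniformizer of $K$ has valuation $e$. Its fraction field is the residue field of a closed point of $X$. Since $K$ is complete, this point has degree $e[k(\xi):k]$.

Thus $I\mid ern$ for all large $n$, so $I\mid er$. This holds for every orbit, so $I\mid\delta$. ∎

**Lemma 7.** *Let $v:\Lambda\to\mathbb Z$ be a homomorphism. Suppose that*
$$v(Fx)-v(x)=z\cdot x\qquad\text{for all }x\in\Lambda,$$
*where $z\in\Lambda$ and $[z]=a[u]$ with $a\in\mathbb Z$. Then*
$$v(m)\equiv a(g-1)\pmod I .$$

*Proof.* Write $z=au+(F-1)y$. Replacing $v(x)$ by $v(x)+(Fy)\cdot x$ leaves $v(m)$ unchanged and replaces $z$ by $au$. So assume $z=au$. Applying $v$ to (1) gives
$$v(m)=I\,v(u)+a\,(u\cdot w).$$

It remains to show that $u\cdot w\equiv g-1\pmod I$. Write (1) as $Fw=w-Iu+m$ and square both sides. Since $(Fw)^2=w^2$ and $m$ is orthogonal to $\Lambda$, we get
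$$2\,(u\cdot w)=I\,u^2 .$$
By (2), we also have $2(g-1)=I\,(\omega\cdot u)$. Subtracting,
$$u\cdot w-(g-1)=I\cdot\frac{u^2-\omega\cdot u}{2}.$$
The last fraction is an integer by (F2). ∎

### 4.3. Proof of Proposition 5(i)

By (F4), there is a divisor $D$ of degree $P$ on $X_L$ whose class is fixed by $F$. Its closure $\mathcal D$ satisfies
$$F^{-1}\mathcal D-\mathcal D=z+\operatorname{div}(\varphi)$$
for some $z\in\Lambda$ and some rational function $\varphi$. Put $v(x)=\mathcal D\cdot x$. Then $v(Fx)-v(x)=z\cdot x$ and $v(m)=P$.

Choose $n\ge1$ with $F^n\mathcal D=\mathcal D$, and apply $1+F+\dots+F^{n-1}$ to the displayed equation. The left side becomes zero, so the vertical divisor $z+Fz+\dots+F^{n-1}z$ is principal. A function with no zeros or poles on $X_L$ is constant, so this divisor is a multiple of $m$. Hence $n[z]\in\mathbb Z[u]$. As $[u]$ is primitive, $[z]=a[u]$ for some integer $a$.

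Lemma 7 now gives
$$P\equiv a(g-1)\pmod I .$$
If $I\mid g-1$, then $I\mid P$, and so $P=I$. ∎

### 4.4. Proof of Proposition 5(ii)

Let $f:X\to X_0$ be finite étale of even degree $d$. Choose models as in (F3), and mark the data of $X_0$ with a subscript $0$. We have $g-1=d(g_0-1)$. Pulling back a divisor of degree $I_0$ shows that $I\mid dI_0$.

We first construct a homomorphism $v_0:\Lambda_0\to\mathbb Z$ with
$$v_0(Fx)-v_0(x)=u_0\cdot x\qquad\text{for all }x\in\Lambda_0 .$$
On each orbit $C,FC,\dots,F^{r-1}C$ of components, set
$$v_0(F^jC)=\sum_{0\le i<j}u_0\cdot F^iC\qquad(0\le j\le r).$$
The values at $j=0$ and $j=r$ agree. Indeed, the sum of the orbit is vertical and $F$-invariant, so it is orthogonal to $u_0$ by (2). Lemma 7 on $X_0$, with $a=1$, gives $v_0(m_0)\equiv g_0-1\pmod{I_0}$.

Put $v=v_0\circ f_*$. We compute $v(m)$ modulo $I$ in two ways. First, since $I\mid dI_0$,
$$v(m)=d\,v_0(m_0)\equiv d(g_0-1)=g-1\pmod I .$$

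Second, (F3) gives $v(Fx)-v(x)=f^*u_0\cdot x$. Pulling back (1) from $X_0$ gives $I_0[f^*u_0]=[m]=I[u]$. As $[u]$ is primitive, $a=I/I_0$ is an integer and $[f^*u_0]=a[u]$. Lemma 7 on $X$ yields
$$v(m)\equiv\frac I{I_0}\,(g-1)=I\cdot\frac d2\cdot\frac{2g_0-2}{I_0}\equiv0\pmod I,$$
because $d$ is even and $I_0\mid 2g_0-2$. Comparing the two computations gives $I\mid g-1$. ∎

## References

[BL] S. Bosch and Q. Liu, *Rational points of the group of components of a Néron model*, Manuscripta Math. 98 (1999); arXiv:math/9804069.

[EW] H. Esnault and O. Wittenberg, *Remarks on cycle classes of sections of the arithmetic fundamental group*, Moscow Math. J. 9 (2009); arXiv:0807.2963.

[HS] D. Harari and T. Szamuely, *Galois sections for abelianized fundamental groups*, with an appendix by E. V. Flynn, Math. Ann. 344 (2009); arXiv:0808.2556.

[Lic] S. Lichtenbaum, *Duality theorems for curves over p-adic fields*, Invent. Math. 7 (1969), 120–136.

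[Liu] Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.

[OAI] OpenAI, *The p-adic section conjecture*, preprint, 24 September 2026, github.com/openai/math.

[Se] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.

[St] J. Stix, *On the period-index problem in light of the section conjecture*, Amer. J. Math. 132 (2010); arXiv:0802.4125.
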